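\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\RR}{\operatorname{RR}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title[K\"ahler manifolds homeomorphic to hyperk\"ahler manifolds]{Canonical classes of K\"ahler manifolds homeomorphic to hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study compact K\"ahler manifolds $X$ with the topology of a hyperk\"ahler manifold $M$ of dimension $2n$. If $X$ is homotopy equivalent to $M$ and $b_2\neq 4$, we prove that $K_X$ is effective and nef, of numerical dimension $0$, $n$ or $2n$, and that $X$ carries hyperk\"ahler metrics away from a canonical divisor. We deduce that no manifold of $K3^{[n]}$ type is homeomorphic to a K\"ahler manifold of general type. We do not decide whether numerical dimension $n$ occurs for $n\geq 2$.
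\end{abstract}

\maketitle

\section{Introduction}

A compact K\"ahler manifold is minimal if its canonical class is nef. Fix a hyperk\"ahler manifold $M$ of dimension $2n$, and let $X$ be a compact K\"ahler manifold homeomorphic to it. We ask how far the canonical class of $X$ can be from zero. Must $X$ be minimal? Can it be of general type? Must it be hyperk\"ahler?

Questions of this kind go back to the characterization of projective space by Hirzebruch and Kodaira \cite{HK}. In dimension at least three the topology usually says little about the canonical class. Diffeomorphic K\"ahler threefolds can have different Kodaira dimensions \cite{Ras}, and one smooth manifold can carry K\"ahler--Einstein metrics of opposite signs \cite{CL}. For $n=1$ the third question has a negative answer, given by Kodaira's homotopy $K3$ surfaces \cite{Kod}, which have Kodaira dimension one.

Oguiso and Peternell \cite{OP} proved that a hyperk\"ahler manifold of dimension at least four is never oriented homeomorphic to a strict Calabi--Yau manifold. They also gave a coarse classification of the projective fourfolds oriented homeomorphic to a manifold of $K3^{[2]}$ type. Further topological obstructions for Calabi--Yau manifolds were found by Li \cite{Li}. The recent characterizations of $K3^{[n]}$ type by the second Betti number \cite{FWZ1,FWZ2}, and the classification announced in \cite{EM}, concern manifolds already known to be hyperk\"ahler. Our first result answers the first question in every dimension, and does not require $M$ to be of a known deformation type.

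\begin{thm}\label{main1}
Let $M$ be a hyperk\"ahler manifold of dimension $2n$ with $b_2(M)\neq4$, and let $X$ be a compact K\"ahler manifold homotopy equivalent to $M$. Then the following hold.

({\it i}) $X$ has a holomorphic two-form $\sigma$ with $\sigma^n\neq 0$. In particular, $K_X$ is effective.

({\it ii}) $X$ is minimal, and the numerical dimension $\nu(X)$ of $K_X$ is $0$, $n$ or $2n$. It is $0$ if and only if $X$ is hyperk\"ahler.

({\it iii}) Every K\"ahler class of $X$ contains a positive current with bounded potentials whose restriction to $\{\sigma^n\neq0\}$ is the K\"ahler form of a hyperk\"ahler metric.
\end{thm}

Minimality comes from the hard Lefschetz property of the class $\sigma+\bar\sigma$, which $X$ inherits from $M$. Although $\sigma$ may degenerate, this property bounds from below its rank on every subvariety. A family of rational curves bounds the same rank from above. Comparing the two bounds gives the following statement.

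\begin{thm}\label{length}
Let $X$ be a compact K\"ahler manifold of dimension $2n$, with a holomorphic two-form $\sigma$ such that the class of $\sigma+\bar\sigma$ has the hard Lefschetz property. If $K_X$ is not nef, then $X$ contains a rational curve $C$ with $K_X\cdot C=-1$. In particular, if $X$ is spin, then it is minimal.
\end{thm}

Once $K_X$ is nef, the Riemann--Roch theorem and the topological invariance of rational Pontryagin classes reduce the second question to the computation of $\chi(\OO_X)$. For $K3^{[n]}$ type and for O'Grady's ten-dimensional type $OG10$ we obtain the following answer.

\begin{thm}\label{main2}
Let $n\geq2$, and let $X$ be a compact K\"ahler manifold of dimension $2n$. Suppose that $X$ is homeomorphic to a manifold $M$ of $K3^{[n]}$ type, or oriented homeomorphic to a manifold $M$ of $OG10$ type. Then $X$ and $M$ have the same Hodge numbers, and exactly one of the following holds.

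({\it i}) $X$ is hyperk\"ahler.

({\it ii}) $K_X$ is effective and nef, with $\nu(X)=n$.

\noindent In particular, $X$ is not of general type. If $X$ is K\"ahler--Einstein, or projective of Picard number one, then it is hyperk\"ahler.
\end{thm}

For projective fourfolds this statement overlaps with the classification in \cite{OP}. We know of no earlier version for $n\geq 3$. It falls short of answering the third question: we can neither exclude case (ii) nor give an example of it. See Remark \ref{open}.

\section{Preliminaries}

A hyperk\"ahler manifold is a simply connected compact K\"ahler manifold whose holomorphic two-forms are the multiples of one symplectic form. It is of $K3^{[n]}$ type if it is a deformation of the Hilbert scheme of $n$ points of a $K3$ surface. For $n\geq2$ it then has $b_2=23$. For a compact K\"ahler manifold $X$ with $K_X$ nef, $\nu(X)$ is the largest $k$ such that $K_X^k\neq0$ in $H^{2k}(X,\R)$. Such a manifold is of general type if and only if $\nu(X)=\dim X$.

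\begin{defn}
Let $X$ be a compact complex manifold of dimension $d$. A class $a\in H^2(X,\R)$ has the hard Lefschetz property if
$$a^k\colon H^{d-k}(X,\R)\to H^{d+k}(X,\R)$$
is an isomorphism for every $k\geq0$.
\end{defn}

Let $M$ be a hyperk\"ahler manifold of dimension $2n$. Its Beauville--Bogomolov form $q$ has signature $(3,b_2-3)$ \cite{Bea}. There are a constant $c_M>0$ and a polynomial $\RR_M$ of degree $n$, with $\RR_M(0)=n+1$, such that
\begin{equation}\label{fujiki}
\int_M\alpha^{2n}=c_M\,q(\alpha)^n,\qquad \int_M e^{\alpha}\operatorname{td}(M)=\RR_M(q(\alpha))
\end{equation}
for all $\alpha\in H^2(M,\C)$, see \cite{Fuj87} and \cite[Section 1]{Huy}.

\begin{thm}[Jiang \cite{Jia}]\label{jiang}
All coefficients of $\RR_M$ are positive.
\end{thm}

Let $\g\subset\mathfrak{gl}(H^*(M,\R))$ be the Lie algebra generated by the $\mathfrak{sl}_2$-triples of all classes with the hard Lefschetz property. Let $\g'$ be the semisimple part of its subalgebra of degree zero.

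\begin{thm}[Verbitsky \cite{Ver}, Looijenga--Lunts \cite{LL}]\label{llv}
Every class $a\in H^2(M,\R)$ with $q(a)\neq0$ has the hard Lefschetz property. The algebra $\g'$ acts on $H^*(M,\R)$ by derivations, and restriction to $H^2$ identifies it with $\mathfrak{so}(H^2(M,\R),q)$. It contains the operator $W_M$ that acts on $H^{r,s}(M)$ by $i(r-s)$.
\end{thm}

We also need two existence results. The first is due to Mori \cite{Mor} for projective manifolds. Cao and H\"oring \cite[Theorem 1.3]{CH} proved it in the K\"ahler case assuming a characterization of uniruled manifolds, which was then established by Ou \cite{Ou}.

\begin{thm}\label{curves}
Let $X$ be a compact K\"ahler manifold such that $K_X$ is pseudoeffective but not nef. Then $X$ contains a rational curve $C$ with $K_X\cdot C<0$.
\end{thm}

\begin{thm}[Yau {\cite[Theorem 3]{Yau}}]\label{yau}
Let $(X,\omega_0)$ be a compact K\"ahler manifold of dimension $d$. Let $s\neq0$ be a holomorphic section of a Hermitian line bundle and $\mu$ a smooth positive volume form, with $\int_X|s|^2\mu=\int_X\omega_0^d$. Then there is a positive current $\omega=\omega_0+i\partial\bar\partial\varphi$, with $\varphi$ bounded, which is a smooth K\"ahler form on $\{s\neq0\}$ and satisfies $\omega^d=|s|^2\mu$.
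\end{thm}

\section{The canonical class}

We begin with the two rank estimates behind Theorem \ref{length}. The first is analogous to the link between hard Lefschetz and semismallness found by de Cataldo and Migliorini \cite{dCM}.

\begin{lem}\label{lower}
Let $X$ and $\sigma$ be as in Theorem \ref{length}, and let $Z\subset X$ be an irreducible subvariety of codimension $c\leq n$. Then $\sigma|_Z$ has rank at least $2n-2c$ at a general point of $Z$.
\end{lem}

\begin{proof}
The class $[Z]\in H^{2c}(X,\R)$ is nonzero because $X$ is K\"ahler. Let $j\colon\widetilde Z\to X$ be a resolution of $Z$. By the hard Lefschetz property,
$$j_*j^*(\sigma+\bar\sigma)^{2n-2c}=(\sigma+\bar\sigma)^{2n-2c}\cdot[Z]\neq0.$$
Each monomial in the expansion of $(\sigma+\bar\sigma)^{2n-2c}$ is divisible by $\sigma^{n-c}$ or by $\bar\sigma^{n-c}$. Hence $j^*\sigma^{n-c}\neq0$.
\end{proof}

The second estimate combines the dimension count of the Ionescu--Wi\'sniewski inequality \cite{Wis} with the constancy of a two-form along a rational curve. This combination is familiar on symplectic manifolds, see for example \cite{Wie}, and it does not need nondegeneracy.

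Fix a K\"ahler class $\omega$. We call a rational curve $C$ \emph{minimal} if $K_X\cdot C<0$ and $\omega\cdot C$ is least among the rational curves with this property. Curves of bounded degree represent finitely many homology classes. So a minimal curve exists as soon as some rational curve has negative canonical degree.

\begin{prop}\label{upper}
Let $X$ be a compact K\"ahler manifold of dimension $2n$ with a holomorphic two-form $\sigma$. Let $C$ be a minimal rational curve, and put $\ell=-K_X\cdot C$. Then there is an irreducible subvariety $E\subset X$, of some codimension $c$, such that $\sigma|_E$ has rank at most $2n-2c-\ell+1$ at a general point.
\end{prop}

\begin{proof}
Let $H$ be an irreducible component of $\Hom(\PP^1,X)$, with its reduced structure, that contains the normalization of $C$. It is stable under $\operatorname{PGL}_2(\C)$. Deformation theory gives
$$\dim H\geq 2n+\ell.$$
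By taking graphs, $\Hom(\PP^1,X)$ is an open subspace of the Douady space of $\PP^1\times X$, whose irreducible components are compact \cite{Fuj78}. Projecting the universal family to $X$, we obtain an irreducible subvariety $E\subset X$ that contains the image of the evaluation map $\PP^1\times H\to X$ and whose dimension is the generic rank of this map. Write $\dim E=2n-c$. Since $H$ is stable under $\operatorname{PGL}_2(\C)$, the evaluations $\ev_0,\ev_\infty\colon H\to E$ also have generic rank $2n-c$.

Take a general $f\in H$ and put
$$T=T_fH\subset H^0(\PP^1,f^*T_X),\qquad T_\infty=\{u\in T: u(\infty)=0\}.$$
Then $f(0)$ is a smooth point of $E$ at which $\sigma|_E$ has its generic rank, and $T_{f(0)}E=\{v(0):v\in T\}$. Moreover,
$$\dim T_\infty=\dim H-\dim E\geq \ell+c.$$
We have $f(0)\neq f(\infty)$, so by Lemma \ref{bend} in Appendix B the fibre of $(\ev_0,\ev_\infty)$ through $f$ has dimension one. This map has constant rank near $f$. Hence the sections in $T$ that vanish at both $0$ and $\infty$ form a line, and
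$$N=\{u(0):u\in T_\infty\}\subset T_{f(0)}E$$
has dimension at least $\ell+c-1$.

For $u\in T_\infty$ and $v\in T$, the function $\sigma(u,v)$ is holomorphic on $\PP^1$ and vanishes at $\infty$. It therefore vanishes at $0$. Thus $N$ lies in the kernel of $\sigma$ on $T_{f(0)}E$, and the rank is at most $(2n-c)-(\ell+c-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{length}]
Lemma \ref{lower} for $Z=X$ gives $\sigma^n\neq0$, so $K_X$ is effective. If it is not nef, Theorem \ref{curves} provides a minimal rational curve $C$. Let $\ell\geq1$, $E$ and $c$ be as in Proposition \ref{upper}. A rank is nonnegative, so $c\leq n$. Lemma \ref{lower} now gives
$$2n-2c\leq 2n-2c-\ell+1,$$
and hence $\ell=1$. If $X$ is spin, then $c_1(X)\equiv w_2(X)=0$ modulo $2$, and no curve has canonical degree $-1$.
\end{proof}

\begin{ex}
The spin condition cannot be dropped. Let $S$ be a $K3$ surface with a symplectic involution. The induced involution of $S^{[2]}$ fixes a $K3$ surface $F$, on which the symplectic form is nondegenerate \cite{Cam}. Let $X$ be the blow-up of $S^{[2]}$ along $F$, and let $\sigma$ be the pullback of the symplectic form. As modules over $H^*(S^{[2]})$,
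$$H^*(X)=H^*(S^{[2]})\oplus H^{*-2}(F).$$
So $\sigma+\bar\sigma$ has the hard Lefschetz property, while the exceptional lines have canonical degree $-1$.
\end{ex}

From now on $X$ is a compact K\"ahler manifold homotopy equivalent to a hyperk\"ahler manifold $M$ of dimension $2n$, and we identify their cohomology rings. By \eqref{fujiki}, the form $q$ does not vanish on the K\"ahler cone of $X$. So it has a constant sign $\varepsilon$ there. Putting $q_X=\varepsilon q$, we get
\begin{equation}\label{fujikiX}
\int_X\alpha^{2n}=c_M\,q_X(\alpha)^n.
\end{equation}

\begin{lem}\label{twoform}
If $\varepsilon=1$, then $h^{2,0}(X)=1$. If $\varepsilon=-1$, then $2h^{2,0}(X)=b_2-4$. Every nonzero $\sigma\in H^{2,0}(X)$ is $q_X$-orthogonal to $H^{1,1}(X)$ and satisfies
$$q_X(\sigma)=0,\qquad q_X(\sigma,\bar\sigma)>0,\qquad \sigma^n\neq0.$$
Moreover, $\varepsilon=1$ if $b_2$ is odd, or if $n$ is odd and the homotopy equivalence preserves the orientation.
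\end{lem}

\begin{proof}
Let $\omega$ be a K\"ahler class of $X$. Expanding \eqref{fujikiX} at $\omega$ shows that the primitive classes of degree two form the $q_X$-orthogonal complement of $\omega$. It also shows that for primitive $\alpha,\beta$,
$$(2n-1)\int_X\alpha\beta\,\omega^{2n-2}=c_M\,q_X(\omega)^{n-1}q_X(\alpha,\beta).$$
The Hodge--Riemann relations give the assertions about $q_X$ and $\sigma$, and show that $q_X$ has signature $(2h^{2,0}+1,h^{1,1}-1)$. Comparing with the signature $(3,b_2-3)$ of $q$ gives $h^{2,0}$. Since $q_X(\sigma+\bar\sigma)>0$, we have $\int_X(\sigma\bar\sigma)^n>0$, so $\sigma^n\neq0$. Finally, $\varepsilon=-1$ forces $b_2$ to be even, and $\varepsilon^n=1$ if the orientation is preserved.
\end{proof}

The next proposition says that the Fujiki relation \eqref{fujikiX} is the equality case of a pointwise inequality.

\begin{prop}\label{metric}
Let $\sigma\neq 0$ be a holomorphic two-form on $X$, and let $U=\{\sigma^n\neq0\}$. Then every K\"ahler class of $X$ contains a positive current with bounded potentials whose restriction to $U$ is the K\"ahler form of a hyperk\"ahler metric.
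\end{prop}

\begin{proof}
Let $\omega_0$ be a K\"ahler form. Rescale so that $q_X(\omega_0)=1$ and $q_X(\sigma,\bar\sigma)=2$. Then
$$\int_X(a\sigma+b\bar\sigma+t\omega_0)^{2n}=c_M(4ab+t^2)^n.$$
With $V=\int_X\omega_0^{2n}/(2n)!$, comparing coefficients gives
\begin{equation}\label{numbers}
\int_X(\sigma\bar\sigma)^n=4^n(n!)^2\,V,\qquad \int_X\sigma\bar\sigma\,\omega_0^{2n-2}=4n\,(2n-2)!\,V.
\end{equation}
By the first equality and Theorem \ref{yau} with $s=\sigma^n$, there is a current $\omega\in[\omega_0]$ with bounded potentials, K\"ahler on $U$, such that
$$(\sigma\bar\sigma)^n=4^n(n!)^2\vol,\qquad \text{where }\vol=\omega^{2n}/(2n)!.$$
At a point of $U$ choose linear coordinates in which
$$\omega=\frac i2\sum_{k=1}^{2n}dz_k\wedge d\bar z_k,\qquad \sigma=\sum_{j=1}^n\lambda_j\,dz_{2j-1}\wedge dz_{2j},\qquad \lambda_j>0.$$
The equation for $\omega$ says that $\prod_j\lambda_j=1$. By the inequality between the arithmetic and geometric means,
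$$\sigma\bar\sigma\,\omega^{2n-2}=4\,(2n-2)!\Big(\sum_j\lambda_j^2\Big)\vol\ \geq\ 4n\,(2n-2)!\vol.$$
The potentials are bounded, so the powers of $\omega$ put no mass on $X\setminus U$ and represent the powers of $[\omega_0]$ \cite{BT}. By the second equality in \eqref{numbers}, the two sides have the same integral over $U$. Hence $\lambda_1=\dots=\lambda_n=1$ at every point of $U$. The forms $\omega$, $\operatorname{Re}\sigma$, $\operatorname{Im}\sigma$ are then the fundamental forms of an almost hyper-Hermitian structure. They are closed, so this structure is hyperk\"ahler by Hitchin's lemma \cite[Lemma 6.8]{Hit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Since $b_2\neq4$, Lemma \ref{twoform} gives a nonzero two-form $\sigma$ and proves (i). Part (iii) is Proposition \ref{metric}.

We have $q(\sigma+\bar\sigma)\neq0$, so this class has the hard Lefschetz property by Theorem \ref{llv}. Stiefel--Whitney classes are homotopy invariant and $c_1(M)=0$, so $X$ is spin. By Theorem \ref{length}, $K_X$ is nef. In particular $q_X(K_X)\geq0$. For a K\"ahler class $\omega$,
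$$\int_X(tK_X+\omega)^{2n}=c_M\big(t^2q_X(K_X)+2t\,q_X(K_X,\omega)+q_X(\omega)\big)^n.$$
The degree in $t$ of the left side is $\nu(X)$, and that of the right side is $0$, $n$ or $2n$. It is $2n$ exactly when $q_X(K_X)>0$.

If $\nu(X)=0$, then the divisor of $\sigma^n$ has volume zero, so $\sigma$ is symplectic. Let $\tau$ be any holomorphic two-form. Then $(t\sigma-\tau)^n/\sigma^n$ is a monic polynomial in $t$ with constant coefficients. At one of its roots Lemma \ref{twoform} forces $\tau=t\sigma$. As $X$ is simply connected, it is hyperk\"ahler. The converse is clear.
\end{proof}

We now pass to homeomorphisms, and use the Pontryagin classes as in \cite{HK}.

\begin{prop}\label{chi}
Suppose that $X$ is homeomorphic to $M$, with $\varepsilon=1$. Then $\chi(\OO_X)\geq n+1$, and the inequality is strict if and only if $X$ is of general type.
\end{prop}

\begin{proof}
Here $h^{2,0}(X)=1$, so the proof of Theorem \ref{main1} applies for any $b_2$. The homeomorphism preserves the orientation, because the top power of a K\"ahler class of $X$ has positive integral over both manifolds. It preserves the rational Pontryagin classes by Novikov's theorem \cite{Nov}. Hence $\hat A(X)=\hat A(M)=\operatorname{td}(M)$, and \eqref{fujiki} gives
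$$\chi(\OO_X)=\int_Xe^{-K_X/2}\hat A(X)=\RR_M\big(q(K_X)/4\big).$$
We know that $q(K_X)\geq0$, with strict inequality exactly when $\nu(X)=2n$. The claim follows from Theorem \ref{jiang} and $\RR_M(0)=n+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
For $K3^{[n]}$ type $b_2=23$ is odd, and for $OG10$ type $n=5$ is odd. So $\varepsilon=1$ by Lemma \ref{twoform}. By Proposition \ref{hodge} in Appendix A, the Hodge numbers of $X$ are those of $M$. Thus $\chi(\OO_X)=n+1$, and $X$ is not of general type by Proposition \ref{chi}. Theorem \ref{main1} leaves the two cases in the statement.

In case (ii) the class $K_X$ is nonzero and $K_X^{2n}=0$, so it is not a multiple of a K\"ahler class. This is impossible if $X$ is K\"ahler--Einstein, or projective of Picard number one.
\end{proof}

\begin{cor}
Let $X$ be as in Theorem \ref{main2}. If the N\'eron--Severi lattice of $X$ has no nonzero $q$-isotropic vector, or if $X$ has an automorphism of positive entropy, then $X$ is hyperk\"ahler.
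\end{cor}

\begin{proof}
In case (ii), $K_X$ is a nonzero isotropic vector of the N\'eron--Severi lattice. An automorphism $g$ acts on the Lorentzian space $H^{1,1}(X,\R)$ by an isometry fixing $K_X$. The form is definite on $K_X^\perp/\R K_X$, so all eigenvalues of $g^*$ on $H^{1,1}$ have modulus one. Hence the classes $(g^k)^*\omega$ grow at most polynomially, and $g$ has zero entropy by Gromov's bound \cite{Gro}.
\end{proof}

The most obvious candidates for case (ii) fail.

\begin{ex}
Let $S$ be a projective homotopy $K3$ surface of Kodaira dimension one, and let $n\geq2$. Then $S^{[n]}$ is simply connected, has the Betti numbers of $K3^{[n]}$ type, and has an effective nef canonical class of numerical dimension $n$. Let $\Delta$ be the exceptional divisor of $S^{[n]}\to S^{(n)}$, and write $\alpha_n$ for the class induced by $\alpha\in H^2(S)$. Since $\Delta$ is contracted, $\Delta\cdot\alpha_n^{2n-1}=0$. A relation \eqref{fujikiX} would therefore make $\Delta$ orthogonal to every $\alpha_n$, and would give $\Delta^3\cdot\alpha_n^{2n-3}=0$.

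For $\alpha$ ample, this number can be computed away from the strata of $S^{(n)}$ of dimension at most $2n-4$. There $\Delta$ agrees with $\PP(T_S)\times S^{(n-2)}$, with normal bundle $\OO(-2)$. The result is a positive multiple of $(K_S\cdot\alpha)(\alpha^2)^{n-2}\neq0$. So $S^{[n]}$ is not homotopy equivalent to a hyperk\"ahler manifold.
\end{ex}

\begin{rem}\label{open}
Two cases remain open. The first is $\nu(X)=n$ with $n\geq2$. The abundance conjecture predicts that $K_X$ then defines a fibration over a base of dimension $n$. By \eqref{fujikiX},
$$K_X^{n+1}\omega^{n-1}=0,\qquad K_X^n\,\sigma\bar\sigma\,\omega^{n-2}=0.$$
A general fibre would thus avoid the divisor of $\sigma^n$ and be Lagrangian, hence a torus, as in Kodaira's surfaces. The second is $\nu(X)=2n$ for the other deformation types, including generalized Kummer type. There Proposition \ref{chi} applies, but we do not control the Hodge numbers of $X$.
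\end{rem}

\section*{Appendix A: Hodge numbers}
\setcounter{prop}{0}
\renewcommand{\theprop}{A.\arabic{prop}}

Here we show that, for the two types in Theorem \ref{main2}, the Hodge structure of $X$ is determined by its part of degree two. We use two known facts about $A=H^*(M,\R)$.

({\it a}) Let $M$ be of $K3^{[n]}$ type. For $k>0$ let $Q^k$ be the quotient of $A^k$ by the products of classes of lower degree. As a $\g'$-module, $Q^k$ is a direct sum of at most one trivial representation and at most one copy of $A^2$. This is due to Markman \cite[Corollary 4.6 and Lemma 4.8]{Mar}.

({\it b}) Let $M$ be of $OG10$ type. Then $A$ is the sum of three pairwise non-isomorphic absolutely irreducible $\g$-modules, $V_{(5)}\oplus V_{(3,1)}\oplus V_{(2,2)}$. This is due to Green, Kim, Laza and Robles \cite{GKLR}.

\begin{lem}\label{derivation}
Let $M$ be of $K3^{[n]}$ or $OG10$ type, and let $D$ be a derivation of $A$ of degree zero that vanishes on $A^2$. Then $D$ commutes with $\g$. If $D$ is semisimple with purely imaginary eigenvalues, then $D=0$.
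\end{lem}

\begin{proof}
The automorphisms $e^{tD}$ commute with the grading and with multiplication by any $a\in A^2$. Two members of an $\mathfrak{sl}_2$-triple determine the third, so they commute with $\g$.

In case ({\it b}), Schur's lemma shows that $D$ acts on each summand by a real scalar, which must be zero. In case ({\it a}), the same argument shows that $D$ acts by zero on each $Q^k$. Since $D$ is semisimple, $\ker D$ then surjects onto each $Q^k$. So the subalgebra $\ker D$ contains a set of generators of $A$.
\end{proof}

\begin{prop}\label{hodge}
Let $M$ be of $K3^{[n]}$ or $OG10$ type, and let $X$ be a compact K\"ahler manifold homotopy equivalent to $M$, with $\varepsilon=1$. Then $h^{r,s}(X)=h^{r,s}(M)$ for all $r,s$.
\end{prop}

\begin{proof}
Let $W_X$ be the real derivation of $A$ that acts on $H^{r,s}(X)$ by $i(r-s)$. By Lemma \ref{twoform}, its restriction to $A^2$ is twice the infinitesimal rotation of the oriented positive plane spanned by $\operatorname{Re}\sigma$ and $\operatorname{Im}\sigma$. By Theorem \ref{llv} there is $W\in\g'$ with the same restriction.

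The identity component of $SO(3,b_2-3)$ is transitive on oriented positive planes. So $W$ is conjugate to $W_M$ by a graded automorphism of $A$. In particular, $W$ is semisimple with purely imaginary eigenvalues, and their multiplicities in each degree are the Hodge numbers of $M$.

The derivation $D=W_X-W$ vanishes on $A^2$, so it commutes with $W$ by Lemma \ref{derivation}. Thus $W_X$ and $W$ commute, and $D$ is semisimple with purely imaginary eigenvalues. The lemma gives $W_X=W$.
\end{proof}

\section*{Appendix B: rational curves through two points}
\setcounter{prop}{0}
\renewcommand{\theprop}{B.\arabic{prop}}

The proof of Proposition \ref{upper} uses Mori's bend-and-break lemma, see \cite[Section II.5]{Kol} for the projective case. We include a proof that works on any compact K\"ahler manifold.

\begin{lem}\label{bend}
Let $H$ be an irreducible component of $\Hom(\PP^1,X)$ containing the normalization of a minimal rational curve $C$. For $x\neq y$ in $X$, every irreducible component $\Phi$ of
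$$\{f\in H: f(0)=x,\ f(\infty)=y\}$$
has dimension one.
\end{lem}

\begin{proof}
The group $\C^*$ acts on $\Phi$ by reparametrization. We first show that every sequence $f_j\in\Phi$ has a subsequence that converges modulo this action.

By Gromov compactness \cite[Chapter 5]{MS}, a subsequence converges to a stable map of genus zero and class $[C]$. One of its components has negative canonical degree. By minimality this component has $\omega$-degree at least $\omega\cdot C$, so it is the only one. Hence there are $\gamma_j\in\operatorname{PGL}_2(\C)$ such that $f_j\circ\gamma_j$ converges uniformly to a map $f$. We may assume that $\gamma_j^{-1}(0)$ and $\gamma_j^{-1}(\infty)$ converge. Their limits are distinct, since $f$ maps them to $x$ and $y$. After composing with a convergent sequence of M\"obius transformations, we may therefore take $\gamma_j\in\C^*$.

It follows that the modulus of a $\C^*$-invariant holomorphic function on $\Phi$ attains its maximum. So every such function is constant.

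Choose coordinates centred at $x$ and at $y$. The Taylor coefficients of $f$ are holomorphic functions on $\Phi$. A coefficient $a$ of order $k\geq1$ at $0$ has weight $k$, and a coefficient $b$ of order $l\geq1$ at $\infty$ has weight $-l$. Fix such a $b$ that is not identically zero. For every $a$, the function $a^lb^k$ is invariant, hence constant. On the nonempty hypersurface $\{b=1\}\subset\Phi$, all Taylor coefficients at $0$ are therefore constant on connected components. They determine $f$, so this hypersurface is discrete and $\dim\Phi=1$.
\end{proof}

\end{document}
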